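\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}}
\def\W{{\mathcal W}}
\def\O{{\mathcal O}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\om{\omega}
\def\uom{\underline\omega}
\def\Ek{E_{\rm kin}}
\def\Ep{E_{\rm pot}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Collapse of trapped dipolar gases]{On the energy threshold for the collapse of trapped dipolar quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional dipolar Gross--Pitaevskii equation with harmonic confinement in the unstable regime. We prove that the least energy of a global solution of mass $M$ is of order $M+M^{7/5}$. Below this threshold every solution blows up in finite time, and above it both behaviours occur at every energy. We also show that rotation removes the critical particle number: under an explicit condition, satisfied by a purely dipolar gas in any oblate axisymmetric trap, there are orbitally stable states of arbitrary mass.
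\end{abstract}

\maketitle

\section{Introduction}

Dipole-dipole forces attract in some directions and repel in others. A dipolar Bose--Einstein condensate may therefore collapse even if the contact interaction is repulsive, and the outcome depends on the shape of the cloud \cite{Koch,Lahaye}. In dimensionless variables, the mean field model for such a gas is
\begin{equation}\label{eq:GP}
i\d_t\psi+\frac12\Delta\psi=V(x)\psi+\l_1|\psi|^2\psi+\l_2\left(K\ast|\psi|^2\right)\psi,\qquad \psi_{\mid t=0}=\varphi,
\end{equation}
where $x\in\R^3$, $\l_1,\l_2\in\R$, and
\[
V(x)=\frac12\sum_{j=1}^3\om_j^2x_j^2,\quad \om_j>0,\qquad K(x)=\frac{x_1^2+x_2^2-2x_3^2}{|x|^5}.
\]
We keep the coupling constants fixed, so that the mass $M=\|\psi\|_{L^2}^2$ is proportional to the number of particles. We write $E$ for the conserved energy, $\uom=\min\om_j$, and $\Sigma=\{u\in H^1(\R^3)\ ;\ xu\in L^2\}$. The \emph{unstable regime} is the set of parameters for which the interaction energy takes negative values:
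\begin{equation}\label{eq:unstable}
\l_2\ge0\ \text{ and }\ \l_1<\frac{4\pi}3\l_2,\qquad\text{or}\qquad \l_2<0\ \text{ and }\ \l_1<-\frac{8\pi}3\l_2 .
\end{equation}

The Cauchy problem was set up by Carles, Markowich and Sparber \cite{CMS}. In the unstable regime they proved blow-up when $3E\le\uom^2\|x\varphi\|_{L^2}^2$, and global existence under a smallness condition. They left open what happens at large positive energy. Lushnikov \cite{Lush} had shown that all solutions with $E\le\frac{\sqrt5}2\uom M$ collapse, and gave further criteria involving the initial variance. Without a trap, ground states and the dynamics below and near their level have since been studied in \cite{AS,BJ,BF1,BF2,DFH}. With a trap, Bellazzini and Jeanjean \cite{BJ} constructed two standing waves, one of them stable, when the trap is weak or, equivalently, the mass is small. These results do not locate the boundary between collapse and global existence for a large condensate.

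In this paper we determine this boundary in terms of mass and energy, up to multiplicative constants. Let $E_*(M)$ be the infimum of the energies of the solutions of mass $M$ which exist for all $t\ge0$. Our main result, Theorem~\ref{thm:main}, states that under \eqref{eq:unstable}, and for every harmonic trap,
\begin{equation}\label{eq:law}
c\left(M+M^{7/5}\right)\le E_*(M)\le C\left(M+M^{7/5}\right)\qquad\text{for all }M>0 .
\end{equation}
At every energy above $E_*(M)$ there are both global and collapsing solutions of mass $M$. For large $M$, the linear criterion of \cite{Lush} thus misses the threshold by a factor of order $M^{2/5}$.

The exponent $7/5$ comes from balancing $MR^2$ against $M^2R^{-3}$ for a cloud of radius $R$. The energy does not enforce this balance, since the dipolar energy has no sign and vanishes for many shapes. We use an anisotropic virial identity in which the contact interaction cancels and the dipolar interaction leaves a term of one sign. Directional virial identities go back to Martel \cite{Martel}, and were applied to dipolar gases in \cite{BF2}.

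For the upper bound in \eqref{eq:law} we construct standing waves of prescribed mass, with a sharp bound on their energy. For local mass supercritical equations on bounded domains, the existence of standing waves of every mass has recently been addressed in \cite{GW,Soave,Bdd}. Here we need quantitative control, and the nonlinearity is nonlocal and indefinite.

We finally ask whether a large condensate can avoid collapse in a stable way. Theorem~\ref{thm:rot} gives a positive answer when the trap is axisymmetric, $\l_2\ge0$, and the ground state of the harmonic oscillator has positive interaction energy. Stabilization by fast rotation was predicted for weak interactions by Cooper, Rezayi and Simon \cite{CRS} and by Komineas and Cooper \cite{KC}; see also \cite{WYT} for standing waves of the rotating equation. We prove it for the full three-dimensional dynamics, with no restriction on the mass. We do not obtain the best constants in \eqref{eq:law}, nor do we determine the behaviour of generic data above the threshold.

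Section~\ref{sec:int} contains two estimates on the interaction energy. Finite time blow-up is studied in Section~\ref{sec:blow}. In Section~\ref{sec:global} we construct the standing waves and prove \eqref{eq:law}. Section~\ref{sec:rot} deals with rotating gases.

\section{Some properties of the interaction energy}\label{sec:int}

Set $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)dx$, $\xi'=(\xi_1,\xi_2)$, and $\rho=|u|^2$. By \cite[Section~2]{CMS}, the operator $\W=\l_1+\l_2K\ast$ is bounded on $L^p$ for $1<p<\infty$, and its symbol is
\[
w(\xi)=\l_1-\frac{4\pi}3\l_2+4\pi\l_2\frac{\xi_3^2}{|\xi|^2}.
\]
Condition \eqref{eq:unstable} means that $\min w<0$. The energy is $E=\Ek+\Ep+\frac12I$, where
\[
\Ek(u)=\frac12\|\nabla u\|_{L^2}^2,\quad \Ep(u)=\int V\rho,\quad I(u)=\frac1{(2\pi)^3}\int w(\xi)|\widehat\rho(\xi)|^2d\xi .
\]
Note that $|I(u)|\le\|w\|_{L^\infty}\|u\|_{L^4}^4$. We put $H=-\frac12\Delta+V$. The constants $c,C$ depend only on $\l_1,\l_2$ and the $\om_j$.

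The virial computation will produce the functional
\[
S(u)=\frac1{(2\pi)^3}\int\frac{\xi_3^2|\xi'|^2}{|\xi|^4}\,|\widehat\rho(\xi)|^2d\xi,\qquad 0\le S(u)\le\frac14\|u\|_{L^4}^4 .
\]
Unlike $I$, it cannot be small for a localized cloud of large mass.

\begin{lemma}\label{lem:S}
If $u\in\Sigma$ has mass $M>0$, then
\[
S(u)\ge\frac{1}{180\pi^2}\,M^{7/2}\|xu\|_{L^2}^{-3}.
\]
\end{lemma}

\begin{proof}
Let $r=M^{1/2}\|xu\|_{L^2}^{-1}$. For $|\xi|\le r$ we have
\[
\RE\widehat\rho(\xi)\ge M-\frac12|\xi|^2\|xu\|_{L^2}^2\ge \frac M2 .
\]
The mean value of $\xi_3^2|\xi'|^2/|\xi|^4$ on spheres is $\frac13-\frac15=\frac2{15}$. Hence
\[
S(u)\ge\frac1{(2\pi)^3}\cdot\frac2{15}\cdot\frac{4\pi r^3}3\cdot\frac{M^2}4=\frac{r^3M^2}{180\pi^2}.\qedhere
\]
\end{proof}

In the opposite direction, we shall need large linear spaces on which $I$ is negative. Since $K$ is not integrable at infinity, the proof uses its cancellations.

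\begin{lemma}\label{lem:bumps}
Assume \eqref{eq:unstable}. There are $\tau,\theta,C>0$ such that, for every $n\ge1$, there is a linear map $a\mapsto u_a$ from $\R^n$ to $C_c^\infty(\R^3;\R)$ which satisfies, for $|a|=1$,
\[
\|u_a\|_{L^2}=1,\quad \Ek(u_a)=\tau,\quad \operatorname{supp}u_a\subset\{|x|\le Cn^{1/3}\},\quad I(u_a)\le-\frac\theta n .
\]
\end{lemma}

\begin{proof}
Choose $\nu\in\Sph^2$ with $w(\nu)<0$, and a real function $f\in C_c^\infty(\{|x|<1/4\})$ of unit mass. Write $x=s\nu+x^\perp$, and let $f_\eta(x)=\eta^{-1/2}f(\eta^{-1}s\nu+x^\perp)$. Since $w$ is even and homogeneous of degree zero, dominated convergence gives $\eta I(f_\eta)\to w(\nu)\|f\|_{L^4}^4$ as $\eta\to0$. We fix $\phi=f_\eta$ with $\eta<1$ and $I(\phi)<0$.

Take distinct points $z_1,\dots,z_n\in\Z^3$ with $|z_j|\le Cn^{1/3}$. For $R\ge1$, put
\[
u_a(x)=\sum_{j=1}^na_j\phi(x-Rz_j),\qquad m_j=a_j^2 .
\]
The supports are disjoint, so
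\[
I(u_a)=I(\phi)\sum_jm_j^2+B_R,\qquad B_R=\l_2\sum_{i\ne j}m_im_j\,G\big(R(z_i-z_j)\big),
\]
where, for $|z|\ge1$,
\[
G(z)=\iint K(z+x-y)\phi(x)^2\phi(y)^2dxdy=K(z)+\O(|z|^{-4}).
\]
For $R=1$, the bound $|I(u_a)|\le C\|u_a\|_{L^4}^4\le C\sum m_j^2$ shows that $|B_1|\le C\sum m_j^2$. By homogeneity of $K$,
\[
G(Rz)=R^{-3}\left(G(z)+\O(|z|^{-4})\right)
\]
uniformly in $R\ge1$ and $|z|\ge1$. As $|z|^{-4}$ is summable on $\Z^3\setminus\{0\}$, Young's inequality yields $|B_R|\le CR^{-3}\sum m_j^2$. We fix $R$ large, independent of $n$, so that $I(u_a)\le\frac12I(\phi)\sum m_j^2$. Finally, $\sum m_j^2\ge1/n$ when $|a|=1$.
\end{proof}

\section{Finite time blow-up}\label{sec:blow}

We use the following facts from \cite[Sections~3 and~4]{CMS}. For $\varphi\in\Sigma$, \eqref{eq:GP} has a unique maximal solution $\psi\in C([0,T_*[;\Sigma)$ with $\psi,\nabla\psi,x\psi\in L^{8/3}_{\rm loc}([0,T_*[;L^4)$. Mass and energy are conserved. If $T_*<\infty$, then $\|\nabla\psi(t)\|_{L^2}\to\infty$ as $t\to T_*$. The same Strichartz estimates give continuous dependence on the data and persistence of $D(H)$ regularity, as for the cubic equation \cite{Caz}.

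\subsection{Anisotropic virial identities}

Let $y_j(t)=\int x_j^2|\psi(t,x)|^2dx$, and write $\nabla'=(\d_1,\d_2)$.

\begin{lemma}\label{lem:virial}
The functions $y_j$ are of class $C^2$ on $[0,T_*[$, and
\begin{align*}
\ddot y_1+\ddot y_2&=2\|\nabla'\psi\|_{L^2}^2-2\om_1^2y_1-2\om_2^2y_2+2I(\psi)-8\pi\l_2S(\psi),\\
\ddot y_3&=2\|\d_3\psi\|_{L^2}^2-2\om_3^2y_3+I(\psi)+8\pi\l_2S(\psi).
\end{align*}
\end{lemma}

\begin{proof}
We have $\dot y_j=2\IM\int x_j\overline\psi\d_j\psi$. This expression and the right hand sides in the statement are continuous on $\Sigma$, so by approximation we may assume that $\varphi\in D(H)$. With $\rho=|\psi|^2$, the usual computation \cite[Section~6.5]{Caz} gives
\[
\ddot y_j=2\|\d_j\psi\|_{L^2}^2-2\om_j^2y_j+2\int(\W\rho)\,\d_j(x_j\rho).
\]
Let $\rho_\sigma$ be obtained from $\rho$ by replacing $x_j$ with $e^\sigma x_j$ and multiplying by $e^\sigma$. The last term is the derivative of $\int\rho_\sigma\W\rho_\sigma$ at $\sigma=0$. By Plancherel's formula and the corresponding change of the variable $\xi_j$, it equals
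\[
\frac1{(2\pi)^3}\int\left(w+\xi_j\d_{\xi_j}w\right)|\widehat\rho|^2d\xi .
\]
It remains to note that
\[
\xi_3\d_{\xi_3}w=-\xi'\cdot\nabla_{\xi'}w=8\pi\l_2\frac{\xi_3^2|\xi'|^2}{|\xi|^4}.\qedhere
\]
\end{proof}

\subsection{Blow-up at large positive energy}

Set $\gamma=8\pi|\l_2|$ if $\l_2\ne0$, and $\gamma=4|\l_1|$ if $\l_2=0$.

\begin{theorem}\label{thm:blow}
Assume \eqref{eq:unstable}. Let $\varphi\in\Sigma$ have mass $M>0$ and energy
\begin{equation}\label{eq:crit}
E\le\frac1{14}\max\left\{3\uom M,\ \frac1{20}\,\uom^{6/5}\gamma^{2/5}M^{7/5}\right\}.
\end{equation}
Then the solution of \eqref{eq:GP} blows up, and $T_*\le\pi/(2\uom)$.
\end{theorem}

Nothing is assumed on the shape or the velocity of the cloud. If $\l_2\neq0$, the bound \eqref{eq:crit} does not involve $\l_1$, so it does not degenerate at the boundary of the unstable regime.

\begin{proof}
Let $Y=2y_1+2y_2+\beta y_3$, where
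\[
(\beta,\kappa)=(1,5)\ \text{ if }\l_2>0,\qquad(2,5)\ \text{ if }\l_2=0,\qquad(3,7)\ \text{ if }\l_2<0 .
\]
By Lemma~\ref{lem:virial}, the interaction contributes to $\ddot Y$ the amount
\[
(4+\beta)I+8\pi\l_2(\beta-2)S .
\]
If $\l_2\ne0$, this equals $\kappa I-\gamma S$. If $\l_2=0$, then $\l_1<0$ and $I=\l_1\|\psi\|_{L^4}^4\le-\gamma S$, so it is at most $\kappa I-\gamma S$. We eliminate $I$ by means of $2E=\|\nabla\psi\|_{L^2}^2+\sum\om_j^2y_j+I$, and obtain
\begin{align*}
\ddot Y\le2\kappa E&-(\kappa-4)\|\nabla'\psi\|_{L^2}^2-(\kappa-2\beta)\|\d_3\psi\|_{L^2}^2\\
&-(\kappa+4)(\om_1^2y_1+\om_2^2y_2)-(\kappa+2\beta)\om_3^2y_3-\gamma S(\psi).
\end{align*}
In all cases $\kappa\ge5$ and $\kappa\ge2\beta+1$. Therefore
\begin{equation}\label{eq:ineq}
\ddot Y+4\uom^2Y\le2\kappa E-\mathcal G(\psi),
\end{equation}
where
\[
\mathcal G(u)=\|\nabla u\|_{L^2}^2+\uom^2\|xu\|_{L^2}^2+\gamma S(u).
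\]
The uncertainty principle gives $\mathcal G(\psi)\ge3\uom M$. Lemma~\ref{lem:S} and $(180\pi^2)^{2/5}<20$ give
\[
\mathcal G(\psi)\ge\left(\uom^2\|x\psi\|_{L^2}^2\right)^{3/5}\big(\gamma S(\psi)\big)^{2/5}\ge\frac1{20}\,\uom^{6/5}\gamma^{2/5}M^{7/5}.
\]
Since $\kappa\le7$, assumption \eqref{eq:crit} makes the right hand side of \eqref{eq:ineq} non-positive. If $T_*>t_0:=\pi/(2\uom)$, we get
\[
0<2\uom\big(Y(0)+Y(t_0)\big)=\int_0^{t_0}\left(\ddot Y+4\uom^2Y\right)\sin(2\uom t)\,dt\le0,
\]
which is absurd.
\end{proof}

\begin{remark}
Take $\l_1=0$, $\l_2>0$, and a radial function $u\in\Sigma\setminus\{0\}$. Then $I(u)=0$, because $\widehat K$ has mean zero on spheres. The energy of $\varphi=\sqrt M u$ is thus proportional to $M$, and the solution collapses for all large $M$. This applies to the Gaussian ground state of an isotropic trap, which satisfies neither the criterion of \cite{CMS} nor the linear criterion of \cite{Lush} recalled in the introduction.
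\end{remark}

No condition on mass and energy alone can rule out collapse. This follows from the classical argument of Zakharov and Glassey (see \cite{Caz,Lush}), which we include for completeness.

\begin{proposition}\label{prop:chirp}
Assume \eqref{eq:unstable}. For all $M>0$ and $E\in\R$, there is $\varphi\in\Sigma$ with mass $M$ and energy $E$ such that $T_*<\infty$ for all data in a neighborhood of $\varphi$.
\end{proposition}

\begin{proof}
Let $y=y_1+y_2+y_3$. By Lemma~\ref{lem:virial}, $\ddot y=6E-2\Ek-10\Ep\le6E$. Hence $T_*<\infty$ under the open conditions $\dot y(0)<0$ and $\dot y(0)^2>12Ey(0)$. Concentrating the function given by Lemma~\ref{lem:bumps} for $n=1$, we find a real $u$ of mass $M$ with $E(u)<-|E|$. Take $\varphi=e^{-ib|x|^2/2}u$, where $b>0$ is defined by $b^2\|xu\|_{L^2}^2=2(E-E(u))$. Then $\varphi$ has energy $E$, $\dot y(0)=-2by(0)<0$, and
\[
\dot y(0)^2=8\big(E-E(u)\big)y(0)>12Ey(0).\qedhere
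\]
\end{proof}

\section{Global solutions near the threshold}\label{sec:global}

We now show that the exponent in Theorem~\ref{thm:blow} is optimal. For large mass, concentrating a small part of the cloud suffices to make the energy negative, so the usual mountain pass argument does not apply. We use instead odd families of high dimension. Such a family cannot be concentrated all at once without creating many separate peaks, and each peak costs kinetic energy.

\subsection{Technical preliminaries}

The next lemma makes this count precise. It plays the role of the estimates of Bahri and Lions \cite{BL} on high min-max levels. Its proof combines thresholding of multiscale coefficients, as in nonlinear approximation \cite{CDPX}, with Hedberg's pointwise argument \cite{Hed}.

\begin{lemma}\label{lem:odd}
Let $\eps>0$. There is $C_\eps$ with the following property. For all $M,\Lambda>0$ with $M\Lambda\ge1$, there are an integer $1\le N\le C_\eps(M\Lambda)^{1/2}$ and an odd continuous map $\Phi:H^1(\R^3;\R)\to\R^N$ such that
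\[
\|u\|_{L^2}^2=M,\quad\Ek(u)=\Lambda,\quad\Phi(u)=0\quad\Longrightarrow\quad\|u\|_{L^4}^4\le\eps\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\ell=(M/\Lambda)^{1/2}$ and $h_j=2^{-j}\ell$. For $j\ge0$, let $\mathcal D_j$ be the set of cubes $h_j(k+[0,1[^3)$, $k\in\Z^3$. Denote by $u_Q$ the mean value of $u$ on $Q$. If $Q\in\mathcal D_j$ with $j\ge1$, let $Q^*\in\mathcal D_{j-1}$ be the cube containing $Q$. Define
\[
b_Q(u)=\ell u_Q\quad(Q\in\mathcal D_0),\qquad b_Q(u)=h_j(u_Q-u_{Q^*})\quad(Q\in\mathcal D_j,\ j\ge1).
\]
The Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
|u_Q-u_{Q^*}|\le\frac{Ch_j}{|Q^*|}\int_{Q^*}|\nabla u| .
\end{equation}
Hence $b_Q^2\le Ch_j\int_{Q^*}|\nabla u|^2$ for $j\ge1$, while $b_Q^2\le\ell^{-1}\int_Qu^2$ for $j=0$. Summing over all cubes, we find
\begin{equation}\label{eq:bessel}
\sum_Qb_Q(u)^2\le\ell^{-1}\|u\|_{L^2}^2+C\ell\|\nabla u\|_{L^2}^2 .
\end{equation}
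If $\|u\|_{L^2}^2=M$ and $\Ek(u)=\Lambda$, the right hand side equals $C'(M\Lambda)^{1/2}$ for an absolute constant $C'$. Let $\delta>0$, and let $N$ be the least integer not smaller than $C'\delta^{-2}(M\Lambda)^{1/2}$. For such a function $u$, at most $N$ cubes satisfy $|b_Q(u)|>\delta$.

Choose pairwise distinct real numbers $s_Q$, and set
\[
\Phi(u)=\sum_Q\operatorname{sgn}(b_Q(u))\,\big(|b_Q(u)|-\delta\big)_+\left(1,s_Q,\dots,s_Q^{N-1}\right).
\]
By \eqref{eq:bessel}, each $u\in H^1$ has a neighborhood on which only finitely many cubes contribute. Thus $\Phi$ is well defined, continuous and odd.

Now let $u$ satisfy the three conditions of the statement. The sum defining $\Phi(u)$ has at most $N$ nonzero terms. Any $N$ of the vectors $(1,s_Q,\dots,s_Q^{N-1})$ are linearly independent, by Vandermonde's formula. It follows that $|b_Q(u)|\le\delta$ for every $Q$.

Let $u_j(x)$ be the mean value of $u$ on the cube of $\mathcal D_j$ containing $x$. Then $|u_j|\le\delta\sum_{i\le j}h_i^{-1}\le2\delta/h_j$. Let $F$ be the dyadic maximal function of $|\nabla u|$, so that $\|F\|_{L^2}\le C\|\nabla u\|_{L^2}$. Summing \eqref{eq:poinc} over the finer generations gives $|u-u_j|\le Ch_jF$ almost everywhere. Thus, for almost every $x$,
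\[
|u(x)|\le\frac{2\delta}{h_j}+Ch_jF(x)\qquad\text{for all }j\ge0 .
\]
If $|u(x)|>4\delta/\ell$, choose $j$ with $4\delta/h_j<|u(x)|\le8\delta/h_j$. Then $|u(x)|\le2Ch_jF(x)$, and so $u(x)^2\le16C\delta F(x)$. We conclude that
\[
\|u\|_{L^4}^4\le16\delta^2\ell^{-2}M+C\delta^2\|\nabla u\|_{L^2}^2\le C\delta^2\Lambda,
\]
and it suffices to choose $\delta$ small in terms of $\eps$.
\end{proof}

\subsection{Constructing standing waves of prescribed mass}

\begin{theorem}\label{thm:waves}
Assume \eqref{eq:unstable}. There are $C_0,C_1\ge1$ such that, for every $M>0$ and every
\[
\Lambda\ge C_0\max\left\{M^{7/5},M^{-1}\right\},
\]
equation \eqref{eq:GP} has a solution $e^{-i\mu t}u(x)$, with $\mu\in\R$ and $u\in\Sigma$ real-valued, such that
\[
\|u\|_{L^2}^2=M,\qquad\frac34\Lambda\le E(u)\le C_1\Lambda .
\]
\end{theorem}

In particular, there are infinitely many standing waves of each mass. For large $M$, their energies meet every interval $[\frac34\Lambda,C_1\Lambda]$ down to the scale $M^{7/5}$, below which Theorem~\ref{thm:blow} forbids them.

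\begin{proof}
Let $\mathcal S$ be the set of real functions in $\Sigma$ with mass $M$. Since $M\Lambda\ge1$, we may apply Lemma~\ref{lem:odd}, with $\eps=1/(2\|w\|_{L^\infty})$. This gives $N$ and $\Phi$. Put $n=N+1$, so that $n\le C(M\Lambda)^{1/2}$.

\smallskip\noindent\emph{Step 1 (a test family):}
With $u_a$ as in Lemma~\ref{lem:bumps}, define
\[
v_{a,r}(x)=M^{1/2}r^{-3/2}u_a(x/r)\in\mathcal S,\qquad a\in\Sph^N,\ r>0 .
\]
Then
\[
\Ek(v_{a,r})=\frac{\tau M}{r^2},\qquad\Ep(v_{a,r})\le CMr^2n^{2/3},\qquad I(v_{a,r})\le-\frac{\theta M^2}{nr^3}.
\]
Let $r_0^2=4\tau M/\Lambda$. For $r\le r_0$ and $C_0$ large,
\[
\Ep(v_{a,r})\le C\frac{M^2}\Lambda(M\Lambda)^{1/3}=C\Lambda\left(\frac{M^{7/5}}\Lambda\right)^{5/3}\le\frac\Lambda4 .
\]
Thus $\Ek(v_{a,r_0})=\Lambda/4$ and $E(v_{a,r_0})\le\Lambda/2$. Choose $r_1<r_0$ so small that $\Ek(v_{a,r_1})>\Lambda$ and $E(v_{a,r_1})\le0$ for all $a$. For every $r\le r_0$,
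\begin{equation}\label{eq:upper}
E(v_{a,r})\le\frac\Lambda4+\sup_{s>0}\left(\frac{\tau M}{s^2}-\frac{\theta M^2}{2ns^3}\right)\le\frac\Lambda4+C\frac{n^2}M\le C_1\Lambda .
\end{equation}

Let $\Gamma$ be the set of continuous maps $h:\Sph^N\times[0,1]\to\mathcal S$ which are odd in the first variable and satisfy $h(a,0)=v_{a,r_0}$ and $h(a,1)=v_{a,r_1}$. Define
\[
e=\inf_{h\in\Gamma}\ \max_{a,t}E(h(a,t)).
\]
Letting $r$ run from $r_0$ to $r_1$ in \eqref{eq:upper}, we see that $e\le C_1\Lambda$.

\smallskip\noindent\emph{Step 2 (lower bound):}
Let $h\in\Gamma$. For $p\in\R^{N+1}$ with $1\le|p|\le2$, put $k(p)=h(p/|p|,|p|-1)$. The function $\Ek(k(p))$, extended by $\Lambda/4$ for $|p|<1$, is continuous and even, and exceeds $\Lambda$ on $\{|p|=2\}$. The set where it is smaller than $\Lambda$ is therefore a bounded, symmetric, open neighborhood of the origin. On its boundary, $|p|>1$ and $\Ek(k(p))=\Lambda$. By the Borsuk--Ulam theorem, the odd map $\Phi\circ k$, which takes values in $\R^N$, vanishes at some point $p$ of this boundary. Lemma~\ref{lem:odd} gives
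\[
E(k(p))\ge\Lambda-\frac12\|w\|_{L^\infty}\eps\Lambda=\frac34\Lambda .
\]
Hence $e\ge3\Lambda/4$.

\smallskip\noindent\emph{Step 3 (a bounded Palais--Smale sequence):}
Following Jeanjean \cite{Jean}, we add the dilation parameter to the unknowns. Write $u^\sigma(x)=e^{3\sigma/2}u(e^\sigma x)$, and consider on the complete Hilbert manifold $\mathcal S\times\R$ the smooth function
\[
J(u,\sigma)=E(u^\sigma)=e^{2\sigma}\Ek(u)+e^{-2\sigma}\Ep(u)+\frac12e^{3\sigma}I(u).
\]
We claim that, for each $0<\eta<\Lambda/4$, there is a point with $|\sigma|\le1$, $|J-e|\le\eta$ and $\|\nabla J\|<\eta$.

Suppose that this fails for some $\eta$. Let $\chi:\R\to[0,1]$ be smooth, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. The vector field
\[
-\chi\left(\frac{J-e}\eta\right)\chi(\sigma)\frac{\nabla J}{\|\nabla J\|}
\]
is then locally Lipschitz and has norm at most one. Its flow is global, and commutes with $(u,\sigma)\mapsto(-u,\sigma)$. Take $h\in\Gamma$ with $\max E\circ h\le e+\eta/8$, and let $(\tilde h,\tilde\sigma)$ be the image of $(h,0)$ under the flow at time $1/2$. Along these trajectories $|\sigma|\le1/2$, so $J$ decreases at a rate at least $\eta$ as long as $J\ge e-\eta/2$. Therefore $J(\tilde h,\tilde\sigma)\le e-3\eta/8$. The points with $t=0$ or $t=1$ do not move, since there $J\le\Lambda/2<e-\eta$. Hence $\tilde h^{\tilde\sigma}\in\Gamma$, which contradicts the definition of $e$.

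Letting $\eta\to0$ in the claim, we obtain a sequence $(u_j,\sigma_j)$. For $|\sigma|\le1$, the maps $u\mapsto u^\sigma$ are uniformly bounded isomorphisms of $\Sigma$ which preserve the mass. Thus $v_j=u_j^{\sigma_j}$ satisfies $E(v_j)\to e$ and $(E_{\mid\mathcal S})'(v_j)\to0$. In addition,
\[
P_j:=\d_\sigma J(u_j,\sigma_j)=2\Ek(v_j)-2\Ep(v_j)+\frac32I(v_j)\to0 .
\]
Since $3E(v_j)-P_j=\Ek(v_j)+5\Ep(v_j)$, the sequence $(v_j)$ is bounded in $\Sigma$.

\smallskip\noindent\emph{Step 4 (compactness):}
There are $\mu_j\in\R$ such that
\[
Hv_j+(\W v_j^2)v_j-\mu_jv_j\to0\quad\text{in }\Sigma' .
\]
Testing against $v_j$ shows that $(\mu_j)$ is bounded. The embedding $\Sigma\subset L^2\cap L^4$ is compact. Along a subsequence, we thus have $\mu_j\to\mu$, $v_j\to u$ in $L^2\cap L^4$, and $(\W v_j^2)v_j\to(\W u^2)u$ in $L^{4/3}\subset\Sigma'$. As $H:\Sigma\to\Sigma'$ is an isomorphism, $v_j\to u$ in $\Sigma$. Hence $u\in\mathcal S$, $E(u)=e$, and
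\[
Hu+(\W u^2)u=\mu u .
\]
Since $u\in L^6$, the nonlinear term is in $L^2$. So $u\in D(H)$, and $e^{-i\mu t}u$ belongs to the uniqueness class for \eqref{eq:GP}.
\end{proof}

\subsection{The energy threshold}

We can now prove the main result. Recall that
\[
E_*(M)=\inf\left\{E(\varphi)\ ;\ \varphi\in\Sigma,\ \|\varphi\|_{L^2}^2=M,\ T_*=\infty\right\}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:unstable}. There are $c,C>0$ such that, for all $M>0$,
\[
c\left(M+M^{7/5}\right)\le E_*(M)\le C\left(M+M^{7/5}\right).
\]
If $E<E_*(M)$, every solution of mass $M$ and energy $E$ blows up in finite time, in both time directions. If $E>E_*(M)$, there are solutions of mass $M$ and energy $E$ with $T_*=\infty$, and others with $T_*<\infty$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:blow}.

For the upper bound, we start with the small data argument of \cite{Lush,CMS}. Let $M\le1$ and $\varphi=\sqrt Mg$, where $g$ is the normalized ground state of $H$. Both $E$ and $\Ek(\varphi)$ are at most $C_2M$ for some constant $C_2$. The Gagliardo--Nirenberg inequality gives
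\[
\Ek(\psi(t))\le C_2M+CM^{1/2}\Ek(\psi(t))^{3/2}.
\]
If $M\le M_0$ with $M_0$ small, this excludes the value $\Ek(\psi(t))=2C_2M$. By continuity, $\Ek(\psi(t))$ remains bounded and the solution is global. For $M\ge M_0$, Theorem~\ref{thm:waves} provides a standing wave of mass $M$ with energy at most $CM^{7/5}$.

The statement for $E<E_*(M)$ follows from the definition and the symmetry $\psi(t)\mapsto\overline\psi(-t)$.

Let $E>E_*(M)$. Proposition~\ref{prop:chirp} gives solutions with $T_*<\infty$. Choose also a solution $\psi$ of mass $M$, with $T_*=\infty$ and energy $E(\varphi)<E$. For $p\in\R^3$, let $X_j(t)=p_j\sin(\om_jt)/\om_j$. Since the trap is harmonic and the nonlinearity commutes with translations,
\[
e^{i(\dot X\cdot x-\dot X\cdot X/2)}\psi(t,x-X(t))
\]
is again a solution of mass $M$. Its energy is
\[
E(\varphi)+p\cdot\IM\int\overline\varphi\nabla\varphi+\frac M2|p|^2,
\]
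which equals $E$ for a suitable $p$.
\end{proof}

\section{Stable global solutions for rotating gases}\label{sec:rot}

The standing waves of Theorem~\ref{thm:waves} are obtained as saddle points, and we make no claim about their stability. To find stable states of large mass we use another conservation law. In this section we assume
\begin{equation}\label{eq:rot}
\om_1=\om_2=\om,\qquad\l_2\ge0,\qquad I(g)>0,
\end{equation}
where $g$ is the normalized ground state of $H$, proportional to $e^{-(\om|x'|^2+\om_3x_3^2)/2}$.

\begin{remark}
The last condition holds whenever $\l_1\ge0$, $\l_2>0$ and $\om_3>\om$. To see this, integrate $|\widehat{g^2}|^2$ along the rays of $\R^3$. The result is a multiple of
\[
\left(\frac{1-s^2}\om+\frac{s^2}{\om_3}\right)^{-3/2},\qquad s=\frac{\xi_3}{|\xi|},
\]
which increases with $s^2$ when $\om_3>\om$. Its integral against $3s^2-1$ is then positive. Thus \eqref{eq:rot} covers the purely dipolar gas in every oblate axisymmetric trap.
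\end{remark}

\subsection{The lowest Landau level}

Let $L_3=-i(x_1\d_2-x_2\d_1)$. By rotation invariance, the angular momentum $\mathcal L(\psi)=\langle L_3\psi,\psi\rangle$ is conserved. We have
\[
H-\om L_3=\frac12(-i\nabla-\mathbf A)^2+\frac12\om_3^2x_3^2,\qquad\mathbf A=\om(-x_2,x_1,0).
\]
The spectrum of this operator consists of the numbers $\mu_0+2\om j+\om_3k$, with integers $j,k\ge0$. Here $\mu_0=\om+\om_3/2$ is also the lowest eigenvalue of $H$. The eigenspace $\mathcal H_0$ for $\mu_0$ is the set of functions $f(z)g(x)\in L^2$, where $z=x_1+ix_2$ and $f$ is entire.

Although $w$ changes sign, the interaction is coercive on $\mathcal H_0$. In physical terms, the next lemma says that the higher Haldane pseudopotentials are non-negative; compare \cite{CRS}.

\begin{lemma}\label{lem:LLL}
Assume \eqref{eq:rot}. For all $u\in\mathcal H_0\cap\Sigma$,
\[
I(u)\ge c_0\|u\|_{L^4}^4,\qquad\text{where }c_0=I(g)\|g\|_{L^4}^{-4}>0 .
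\]
\end{lemma}

\begin{proof}
Write $|u|^2=n(z)q(x_3)$, with $n=|f|^2e^{-\om|z|^2}$ and $q$ a fixed Gaussian. For $r\in\mathbb C$, set
\[
\mathcal C(r)=\int_{\R^2}n\left(z+\tfrac r2\right)n\left(z-\tfrac r2\right)
=e^{-\om|r|^2/2}\int_{\R^2}\left|f\left(z+\tfrac r2\right)f\left(z-\tfrac r2\right)\right|^2e^{-2\om|z|^2},
\]
both integrals being taken in $z$. The last integrand is subharmonic in $r$. Hence the mean value of $\mathcal C$ on the circle of radius $|r|$ about the origin is at least $e^{-\om|r|^2/2}\mathcal C(0)$, with equality if $f$ is constant.

For $\zeta\ne0$, let $G_\zeta$ be the Green function of $-\Delta+\zeta^2$ on $\R^2$. It is positive and radial, with integral $\zeta^{-2}$. The function
\[
k(r)=\frac1{2\pi}\int_\R\zeta^2G_\zeta(r)\,|\widehat q(\zeta)|^2d\zeta
\]
is therefore positive, radial and integrable. By Plancherel's formula in $\R^2$,
\begin{align*}
I(u)&=\left(\l_1-\frac{4\pi}3\l_2\right)\|q\|_{L^2}^2\,\mathcal C(0)+4\pi\l_2\int_{\R^2}k\,\mathcal C\\
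&\ge\left[\left(\l_1-\frac{4\pi}3\l_2\right)\|q\|_{L^2}^2+4\pi\l_2\int_{\R^2}k(r)e^{-\om|r|^2/2}\right]\mathcal C(0).
\end{align*}
The bracket does not depend on $f$, and equality holds for $u=g$. Since $\|u\|_{L^4}^4=\|q\|_{L^2}^2\,\mathcal C(0)$, the lemma follows.
\end{proof}

\subsection{Global existence and stability for arbitrary mass}

\begin{theorem}\label{thm:rot}
Assume \eqref{eq:rot}.

\noindent$1.$ There is an open invariant set $\mathcal U\subset\Sigma$ of data whose solutions are global and bounded in $\Sigma$. For every $M>0$, it contains data of mass $M$ and of every sufficiently large energy.

\noindent$2.$ For every $M>0$, there is $\Omega_M<\om$ with the following property. If $\Omega_M<\Omega<\om$, there is a nonempty compact set $\mathcal M\subset\Sigma$ of functions $u$ of mass $M$, each generating a rotating solution $e^{-it(\mu+\Omega L_3)}u$ for some $\mu\in\R$. This set is orbitally stable: solutions which start close enough to $\mathcal M$ are global and remain arbitrarily close to $\mathcal M$ in $\Sigma$.
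\end{theorem}

\begin{proof}
Let $\mathcal A(u)=\langle(H-\om L_3-\mu_0)u,u\rangle\ge0$, understood as a quadratic form on $\Sigma$. Decompose $u=u_0+u_1$, with $u_0\in\mathcal H_0$ and $u_1\perp\mathcal H_0$. Both terms are in $\Sigma$, since the projector onto $\mathcal H_0$ commutes with $H$. The spectral gap gives
\[
\|u_1\|_{L^2}^2+\|(\nabla-i\mathbf A)u_1\|_{L^2}^2\le C\mathcal A(u).
\]
By the diamagnetic and Sobolev inequalities, $\|u_1\|_{L^4}^2\le C\mathcal A(u)$. Moreover,
\[
|I(u)-I(u_0)|\le C\|u_1\|_{L^4}\left(\|u_0\|_{L^4}+\|u_1\|_{L^4}\right)^3 .
\]
Lemma~\ref{lem:LLL} and Young's inequality then yield $I(u)\ge\frac12c_0\|u_0\|_{L^4}^4-C\mathcal A(u)^2$. Hence there is $d>0$, \emph{independent of the mass of $u$}, such that
\begin{equation}\label{eq:coer}
\mathcal A(u)\le d\quad\Longrightarrow\quad I(u)\ge\frac{c_0}2\|u_0\|_{L^4}^4-\mathcal A(u).
\end{equation}

\smallskip\noindent\emph{Step 1 (global existence):}
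The functional
\[
F(u)=E(u)-\om\mathcal L(u)-\mu_0\|u\|_{L^2}^2=\mathcal A(u)+\frac12I(u)
\]
is conserved. Let $\mathcal U=\{u\in\Sigma\ ;\ \mathcal A(u)<d,\ F(u)<d/2\}$. By \eqref{eq:coer}, $F\ge d/2$ wherever $\mathcal A=d$. A solution starting in $\mathcal U$ therefore stays in $\mathcal U$. Again by \eqref{eq:coer}, the $L^4$ norm is bounded on $\mathcal U$. Conservation of energy then bounds $\Ek+\Ep$, and the solution is global and bounded in $\Sigma$.

Let $g_m\in\mathcal H_0$ be the normalized multiple of $z^mg$. A direct computation gives
\[
\|g_m\|_{L^4}^4=\frac{(2m)!}{4^m(m!)^2}\,\|g\|_{L^4}^4\longrightarrow0\quad\text{as }m\to\infty .
\]
Given $M$, we can thus fix $m$ so that $v=\sqrt Mg_m$ satisfies $\mathcal A(v)=0$ and $F(v)<d/8$. For $b=(b_1,b_2,0)$, the magnetic translate
\[
e^{i\om(b_1x_2-b_2x_1)}v(x-b)
\]
belongs to $\mathcal H_0$, and has the same mass and interaction energy as $v$. It therefore lies in $\mathcal U$. Its energy is continuous in $b$ and tends to $+\infty$ with $|b|$. This proves the first point.

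\smallskip\noindent\emph{Step 2 (stable rotating waves):}
Write $\Omega=(1-\eps)\om$ with $0<\eps\le1/4$, and set $\mathcal B(u)=\langle(H-\mu_0)u,u\rangle\ge0$. The functional
\[
F_\eps(u)=E(u)-\Omega\mathcal L(u)-\mu_0\|u\|_{L^2}^2=(1-\eps)\mathcal A(u)+\eps\mathcal B(u)+\frac12I(u)
\]
is conserved. By \eqref{eq:coer},
\begin{equation}\label{eq:Feps}
F_\eps(u)\ge\frac14\mathcal A(u)+\eps\mathcal B(u)\qquad\text{if }\mathcal A(u)\le d .
\end{equation}
Let $e_\eps$ be the infimum of $F_\eps$ on $\{\|u\|_{L^2}^2=M,\ \mathcal A(u)\le d\}$, and let $\mathcal M$ be the set of minimizers. If $\eps$ is small enough, depending on $M$, then
\[
e_\eps\le F_\eps(v)=F(v)+\eps\mathcal B(v)<\frac d4 .
\]

Consider any sequence with $\|u_j\|_{L^2}^2\to M$, $\mathcal A(u_j)\le d$ and $F_\eps(u_j)\to e_\eps$. It is bounded in $\Sigma$ by \eqref{eq:Feps}. A subsequence converges to some $u$, weakly in $\Sigma$ and strongly in $L^2\cap L^4$. Since $\mathcal A$ and $\mathcal B$ are weakly lower semicontinuous, we get $u\in\mathcal M$ and $\mathcal B(u_j)\to\mathcal B(u)$. The convergence is therefore strong in $\Sigma$. In particular, $\mathcal M$ is nonempty and compact.

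By \eqref{eq:Feps}, $\mathcal A<d$ on $\mathcal M$. Each $u\in\mathcal M$ thus solves
\[
(H-\Omega L_3)u+(\W|u|^2)u=\mu u
\]
for some $\mu\in\R$, and generates the announced rotating solution.

We conclude as in Cazenave and Lions \cite{CL}. Let $\varphi_j$ be data whose distance to $\mathcal M$ tends to zero, and let $\psi_j$ be the solutions. For large $j$, we have $\mathcal A(\varphi_j)<d$ and $F_\eps(\varphi_j)<d/4$. By \eqref{eq:Feps} and continuity, $\mathcal A(\psi_j(t))<d$ throughout the evolution, and $\psi_j$ is bounded in $\Sigma$, hence global. For any times $t_j$, the compactness property above applies to $u_j=\psi_j(t_j)$. The distance from $\psi_j(t_j)$ to $\mathcal M$ therefore tends to zero, which is the asserted stability.
\end{proof}

\end{document}
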